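\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\rest}{{\upharpoonright}}

\title{A small ultrafilter number at aleph omega by iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garti, Gitik and Shelah that $\mathfrak{u}_{\aleph_\omega}<2^{\aleph_\omega}$, with GCH at every other cardinal, can be forced from the optimal assumption $o(\kappa)=\kappa^{++}$.
The proof uses neither Prikry-type forcing nor pcf theory.
\end{abstract}

\maketitle

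\section{Introduction}

The ultrafilter number measures how many sets it takes to generate an ultrafilter.
Over an infinite cardinal $\mu$ one considers only \emph{uniform} ultrafilters, those which contain no set of size less than $\mu$.

\begin{definition}
\label{defchar} Two characteristics. \newline
Suppose that $\mu$ is an infinite cardinal.
\begin{enumerate}
\item [$(\aleph)$] A family $\mathcal{B}\subseteq\mathscr{U}$ is a base of a uniform ultrafilter $\mathscr{U}$ over $\mu$ iff each $Y\in\mathscr{U}$ satisfies $|B-Y|<\mu$ for some $B\in\mathcal{B}$. The least size of a base of such an ultrafilter is $\mathfrak{u}_\mu$.
\item [$(\beth)$] For $f,g\in{}^\mu\mu$, we say that $g$ dominates $f$ iff $|\{\alpha:f(\alpha)>g(\alpha)\}|<\mu$. The least number of functions which together dominate all of ${}^\mu\mu$ is $\mathfrak{d}_\mu$.
\end{enumerate}
\end{definition}

Garti and Shelah \cite{GS} used a supercompact cardinal to separate $\mathfrak{u}_\mu$ from $2^\mu$ at a strong limit singular cardinal.
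Together with Gitik they moved the result down to $\aleph_\omega$ and found its exact strength.
Our purpose is to give a simpler proof of that theorem.

\begin{theorem}[Garti, Gitik and Shelah \cite{GGS}]
\label{thmmain} The following are equiconsistent over {\rm ZFC}:
\begin{enumerate}
\item [$(\aleph)$] There is a measurable cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$.
\item [$(\beth)$] There is a strong limit singular cardinal $\mu$ with $\mathfrak{u}_\mu<2^\mu$.
\item [$(\gimel)$] $\mathfrak{u}_{\aleph_\omega}=\aleph_{\omega+1}$, $\mathfrak{d}_{\aleph_\omega}=2^{\aleph_\omega}=\aleph_{\omega+2}$, and $2^\theta=\theta^+$ for every infinite cardinal $\theta\neq\aleph_\omega$.
\end{enumerate}
Moreover, $(\gimel)$ can be forced starting from a model of $(\aleph)$.
\end{theorem}

Let us recall what the known proofs involve.
In \cite{GGS} the extender-based Prikry forcing with collapses of \cite{GM} is altered so that certain measurable cardinals retain precipitous filters.
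An analysis of names and a computation of true cofinalities then provide a generalized scale of positive sets.
To reach the optimal assumption, the preparation of \cite{G89} is altered as well.
Benhamou and Jirattikansakul \cite{BJ} supplied further details for this method and extended it to $\aleph_{\omega_1}$, from stronger assumptions and with a square sequence.
Some control over the model is unavoidable, since $\aleph_\omega$ can be a strong limit with $\mathfrak{u}_{\aleph_\omega}=2^{\aleph_\omega}=\aleph_{\omega+2}$, as shown by Wu \cite{Wu} in a model of Gitik.

Here the combinatorial work is done once, in a ground model of GCH with an embedding $j:V\rightarrow M$ whose critical point is $\kappa$.
A single induction of length $\kappa^+$ produces an $M$-generic collapse $I$ and a decreasing sequence of sets which decides every subset of $j(\kappa)$ in $M[I]$.
We iterate $j$, and the images of $I$ turn the limit of the critical points into $\aleph_\omega$.
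Each finite iterate of $j$ is continuous at $\kappa^+$, so any subset of this limit is decided by the images of \emph{one} member of the sequence.
This remark replaces the analysis of names, the scale and the pcf computation.
The cardinal arithmetic is read from the finite stages of the iteration, so no Prikry lemma is proved or quoted.
Beyond textbook material we quote only the two theorems of Gitik stated in Theorem \ref{thmgitik}, and we use them as they stand.

Several ideas are borrowed.
Studying a Prikry extension through the finite stages of an iterated ultrapower goes back to Bukovsk\'y \cite{B77} and Dehornoy \cite{De}.
For extenders, the use of an auxiliary Cohen generic is due to Merimovich \cite{Me}.
Hayut \cite{Ha} developed the corresponding intersection theorems, for extenders and for interleaved collapses, and our models $N_n$ follow his approach.
The alteration of a Cohen generic in Lemma \ref{lemcohen} and the way of meeting dense sets in Lemma \ref{lemtower} are Woodin's, see \cite{Cu}.
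The poset in Lemma \ref{lemtower} is a concrete form of the closed family of positive sets carried by a collapsed measurable cardinal, known from work of Laver and from \cite{GJM}.
Summing such positive sets along an ultrafilter over $\omega$ is the idea of \cite{GGS}.

The second section contains two short ZFC arguments.
The third builds the model, and the last raises two questions.
As in \cite{GGS}, $p\leq q$ means that $q$ is the stronger condition.
A poset is $\rho$-closed iff increasing sequences of length less than $\rho$ have upper bounds.
The sets of hereditary size less than $\theta$ form $\mathcal{H}(\theta)$, and \emph{almost all} means all but finitely many.

\section{The two characteristics}

We say that a set $X$ \emph{decides} a set $Y$ iff $X\subseteq Y$ or $X\cap Y=\varnothing$.
If $X$ decides every member of a family then it decides the union of that family, and so does every subset of $X$.

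\begin{definition}
\label{defmatrix} Deciding matrices. \newline
Let $\mu>\cf(\mu)=\omega$.
An array $\langle B^n_\xi:\xi<\mu^+,n<\omega\rangle$ of subsets of $\mu$ is a deciding matrix iff:
\begin{enumerate}
\item [$(\aleph)$] For every $\xi$, the cardinals $|B^n_\xi|$ converge to $\mu$.
\item [$(\beth)$] If $\xi<\xi'$ then $B^n_{\xi'}\subseteq B^n_\xi$ for almost all $n$.
\item [$(\gimel)$] For every $Y\subseteq\mu$ there is $\xi$ such that $B^n_\xi$ decides $Y$ for all $n$.
\end{enumerate}
\end{definition}

\begin{claim}
\label{clmu} Let $\mu$ be a strong limit cardinal, $\mu>\cf(\mu)=\omega$. \newline
If there is a deciding matrix for $\mu$ then $\mathfrak{u}_\mu=\mu^+$.
\end{claim}

\begin{proof}
Fix a non-principal ultrafilter $\mathscr{D}$ over $\omega$ and let
$$
\mathcal{B}=\Big\{\bigcup_{n\in x}B^n_\xi:\xi<\mu^+,\ x\in\mathscr{D}\Big\}.
$$
Then $|\mathcal{B}|\leq\mu^+$.
By $(\aleph)$ the members of $\mathcal{B}$ have size $\mu$, and by $(\beth)$ the intersection of any two of them contains a third.
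Given $Y\subseteq\mu$, take $\xi$ as in $(\gimel)$.
Either $\{n:B^n_\xi\subseteq Y\}$ or $\{n:B^n_\xi\cap Y=\varnothing\}$ is in $\mathscr{D}$, so some member of $\mathcal{B}$ decides $Y$.
Thus $\mathcal{B}$ generates a uniform ultrafilter.

For the familiar lower bound, take at most $\mu$ sets of size $\mu$ and list them in order type $\mu$, each one $\mu$ times.
At every step pick two fresh points from the current set.
The set of first points splits each of the given sets into two parts of size $\mu$, so they do not form a base.
\end{proof}

The dominating number needs no attention in the construction, by a theorem of Shelah \cite{Sh}.
We include a proof of the case that we use.

\begin{claim}
\label{clmd} Let $\mu$ be a strong limit cardinal, $\mu>\cf(\mu)=\omega$. \newline
Then $\mathfrak{d}_\mu=2^\mu$.
\end{claim}

\begin{proof}
Let $\langle\mu_n:n<\omega\rangle$ be an increasing sequence of infinite cardinals with limit $\mu$.
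There are $\mu$ triples $(n,a,\gamma)$ with $n<\omega$, $a\in{}^\omega\mathcal{P}(\mu_n)$ and $\gamma<\mu$, and we use them as the domain of our functions.
For $Y\subseteq\mu$ let $f_Y(n,a,\gamma)=\mu_i$, where $i$ is least with $a(i)=Y\cap\mu_n$, and let the value be $0$ if there is no such $i$.
It suffices to show that no $g$ dominates $f_Y$ for more than $2^{\aleph_0}$ sets $Y$.

Otherwise there are $m<\omega$ and more than $2^{\aleph_0}$ sets $Y$ for which $f_Y$ exceeds $g$ at no more than $\mu_m$ points.
For some $n$ these sets have infinitely many traces on $\mu_n$, so choose $Y_i$ ($i<\omega$) among them with distinct traces $a(i)=Y_i\cap\mu_n$.
For each $\gamma<\mu$ there is $i$ with $f_{Y_i}(n,a,\gamma)=\mu_i>g(n,a,\gamma)$.
Hence $\mu\leq\aleph_0\cdot\mu_m$, a contradiction.
\end{proof}

\section{The model and the consistency strength}

Consider the following assumption:
\begin{enumerate}
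\item [$(*)$] GCH holds, and there is a definable elementary embedding $j:V\rightarrow M$ with critical point $\kappa$, such that ${}^\kappa M\subseteq M$ and $(\kappa^{++})^M=\kappa^{++}$.
\end{enumerate}

\begin{theorem}[Gitik]
\label{thmgitik} \
\begin{enumerate}
\item [$(\aleph)$] Starting from a model of $o(\kappa)=\kappa^{++}$ one can force $(*)$.
\item [$(\beth)$] If $2^\mu>\mu^+$ for a strong limit singular $\mu$, then there is an inner model with a measurable cardinal $\kappa$ such that $o(\kappa)=\kappa^{++}$.
\end{enumerate}
\end{theorem}

The first part is from \cite{G89}, see \cite{Cu} or \cite{BS} for this formulation.
The second is from \cite{G91}.

Assume $(*)$ from now on and put $\lambda=\kappa^{++}$.
The symbols $\kappa^+$ and $\lambda$ always refer to $V$.
As usual, we may replace $j$ by the ultrapower by its derived $(\kappa,\lambda)$-extender.
This keeps $(*)$, since $M$ enumerates ${}^\kappa\lambda$ in order type $\lambda$, and it gives
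$$
M=\{j(f)(a): f:\kappa\rightarrow V,\ a<\lambda\}.
$$
We begin with two lemmas about $j$.
The first is responsible for the collapses and the ultrafilter, and the second for the value of $2^{\aleph_\omega}$.

Let $\kappa_1=j(\kappa)$, $\rho=(\lambda^+)^M$ and $\mathbb{C}=\Col(\rho,<\kappa_1)^M$.
A condition $c\in\mathbb{C}$ is a partial function on $\kappa_1\times\rho$, and $c\rest\alpha$ denotes its restriction to $\alpha\times\rho$.

\begin{lemma}
\label{lemtower} There are in $V$ an $M$-generic filter $I\subseteq\mathbb{C}$ and functions $s_\xi:\kappa\times\kappa\rightarrow V_\kappa$ for $\xi<\kappa^+$, such that the sets
$$
X_\xi=\{\alpha<\kappa_1: j(s_\xi)(\kappa,\alpha)\in I\}
$$
have the following properties:
\begin{enumerate}
\item [$(a)$] They are unbounded in $\kappa_1$, and $X_{\xi'}\subseteq X_\xi$ whenever $\xi<\xi'$.
\item [$(b)$] Every subset of $\kappa_1$ in $M[I]$ is decided by some $X_\xi$.
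\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the image under $j$ of a normal measure over $\kappa$, and work in $M$.
Let $\mathbb{Q}$ consist of the functions $q$ from a set in $U$ into $\mathbb{C}$ such that $q(\alpha)\rest\alpha$ is the same for all $\alpha\in\dom(q)$.
Denote this common value by $r(q)$.
Let $q\leq q'$ iff $\dom(q')\subseteq\dom(q)$ and $q(\alpha)\subseteq q'(\alpha)$ for every $\alpha\in\dom(q')$.
By intersecting domains and taking unions of values we see that $\mathbb{Q}$ is $\rho$-closed.
The following open subsets of $\mathbb{Q}$ are dense.
\begin{enumerate}
\item [(i)] For a dense open $D\subseteq\mathbb{C}$, the set of $q$ with $r(q)\in D$.

Given $q$, extend $r(q)$ to $c\in D$. Put $q'(\alpha)=c\cup q(\alpha)$ for those $\alpha\in\dom(q)$ which are so large that $c=c\rest\alpha$.
\item [(ii)] For a nice $\mathbb{C}$-name $\tau$ of a subset of $\kappa_1$, the set of $q$ such that either $q(\alpha)\Vdash\alpha\in\tau$ for all $\alpha\in\dom(q)$, or $q(\alpha)\Vdash\alpha\notin\tau$ for all $\alpha\in\dom(q)$.

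Given $q$, extend each $q(\alpha)$ to some $q'(\alpha)$ which settles whether $\alpha\in\tau$. For inaccessible $\alpha>\rho$ we have $q'(\alpha)\rest\alpha\in V_\alpha$. By normality, both $q'(\alpha)\rest\alpha$ and the answer are constant on a set in $U$.
\end{enumerate}
By GCH in $M$, these sets can be listed as $\langle E_\gamma:\gamma<j(\kappa^+)\rangle\in M$.

Return to $V$.
The class $S=\{j(f)(\kappa): f:\kappa\rightarrow V\}$ is an elementary submodel of $M$, closed under $\kappa$-sequences.
It contains $\lambda,\mathbb{C}$ and $\mathbb{Q}$, so we may take the above list in $S$.
For each $f:\kappa\rightarrow\kappa^+$ the set
$$
E^f=\bigcap_{a<\lambda}E_{j(f)(a)}
$$
belongs to $S$, and it is dense because $\lambda<\rho$.
Every $E_\gamma$ contains some $E^f$, and there are only $\kappa^+$ functions $f$.
By the closure of $S$ and of $\mathbb{Q}$ we can choose an increasing sequence $\langle q_\xi:\xi<\kappa^+\rangle$ in $\mathbb{Q}\cap S$ which meets every $E^f$, and hence every $E_\gamma$.

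Let $I$ be the filter generated by the conditions $r(q_\xi)$.
It is $M$-generic by (i).
Since $q_\xi\in S$, there is $s_\xi:\kappa\times\kappa\rightarrow V_\kappa$ such that $j(s_\xi)(\kappa,\alpha)$ equals $q_\xi(\alpha)$ for $\alpha\in\dom(q_\xi)$, and is not a condition for other $\alpha$.
Thus
$$
X_\xi=\{\alpha\in\dom(q_\xi):q_\xi(\alpha)\in I\}.
$$
These sets decrease, and $(b)$ follows from (ii).
Finally, any extension of $r(q_\xi)$ is compatible with $q_\xi(\alpha)$ for all large $\alpha\in\dom(q_\xi)$.
As $r(q_\xi)\in I$ and $I$ is generic, $X_\xi$ is unbounded.
\end{proof}

Let $\mathbb{P}$ be the Cohen forcing of partial functions from $\omega\times\lambda$ to $\kappa$ of size at most $\kappa$.
It is $\kappa^+$-closed and $\lambda$-cc, so it preserves cofinalities.
We identify a generic filter for $\mathbb{P}$ with its union.

\begin{lemma}
\label{lemcohen} Let $h$ be $\mathbb{P}$-generic over $V$ and let $k<\omega$. \newline
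One can define in $V[h]$ a function $h'$ which is $j(\mathbb{P})$-generic over $M$, such that for every $\alpha<\lambda$:
$$
h'(k,j(\alpha))=\alpha,\qquad h'(n,j(\alpha))=h(n,\alpha)\ \text{ for } n\neq k.
$$
\end{lemma}

\begin{proof}
For $p\in\mathbb{P}$, obtain $p'$ from $j(p)$ by changing the value at $(k,j(\alpha))$ to $\alpha$ whenever $(k,\alpha)\in\dom(p)$.
There are at most $\kappa$ changes, so $p'\in j(\mathbb{P})$ by the closure of $M$.
Let $h'$ be the union of the $p'$ over all conditions $p\subseteq h$.
The displayed equations are clear, and we check genericity.

A dense open subset of $j(\mathbb{P})$ in $M$ has the form $j(f)(a)$, where each $f(\nu)$ is dense open in $\mathbb{P}$.
It contains $j(D)$ for the dense open set $D=\bigcap_{\nu<\kappa}f(\nu)$.
Call $p$ \emph{stable} iff every condition obtained from $p$ by changing fewer than $\kappa$ values is in $D$.
If $p$ is stable then $p'\in j(D)$, by elementarity and since $\kappa<j(\kappa)$.
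So it is enough to extend a given $p_0$ to a stable condition.

Write $p\oplus e$ for $p$ overwritten by $e$, that is, $e\cup p\rest(\dom(p)-\dom(e))$.
For a large regular $\theta$ take $\mathfrak{A}\prec\mathcal{H}(\theta)$ of size $\kappa$, closed under sequences of length less than $\kappa$, with $\kappa\cup\{\mathbb{P},p_0,D\}\subseteq\mathfrak{A}$.
List the conditions in $\mathfrak{A}$ of size less than $\kappa$ as $\langle e_i:i<\kappa\rangle$.
Define an increasing sequence $\langle p_i:i<\kappa\rangle$ of members of $\mathfrak{A}$, taking unions at limits.
Given $p_i$, extend $p_i\oplus e_i$ to $u_i\in D\cap\mathfrak{A}$ and let $p_{i+1}=u_i\oplus p_i$, so that $p_{i+1}\oplus e_i=u_i$.
Let $p=\bigcup_{i<\kappa}p_i$.
Since $p\subseteq\mathfrak{A}$, changing fewer than $\kappa$ values of $p$ gives $p\oplus e_i$ for some $i$, and this condition extends $u_i$.
Hence $p$ is stable.
\end{proof}

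We now iterate $j$.
Let $\langle M_n,j_{n,m}:n\leq m\leq\omega\rangle$ be the iteration, where $M_0=V$, $j_{0,1}=j$ and $M_\omega$ is the direct limit.
Put
$$
j_n=j_{0,n},\qquad \kappa_n=j_n(\kappa),\qquad \mu=j_\omega(\kappa),\qquad \chi=j_\omega(\kappa^+),\qquad \Lambda=j_\omega(\lambda).
$$
Recall the standard properties of such an iteration, for $n<\omega$.
\begin{enumerate}
\item [$(\alpha)$] $M_\omega$ is well founded, and we take it to be transitive. The iteration from stage $n$ on is definable in $M_n$, just as the whole iteration is in $V$.
\item [$(\beta)$] The critical point of $j_{n,\omega}$ is $\kappa_n$, the models $M_n$ and $M_\omega$ have the same $V_{\kappa_n+1}$, and $\mu=\sup_n\kappa_n$.
\item [$(\gamma)$] For $n\leq m\leq\omega$, the map $j_{n,m}$ is continuous at every regular cardinal of $M_n$ above $\kappa_n$.
\end{enumerate}
The reason for $(\gamma)$ is that each element of $M_m$ lies in $j_{n,m}(Z)$ for some $Z\in M_n$ of size at most $\kappa_n$ in $M_n$.
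This follows by induction from the representation $j(f)(a)$.

Fix $h\times g$ generic over $V$ for $\mathbb{P}\times\Col(\omega,\kappa)$, and work in $V[h][g]$.
Let $h_0=h$.
Obtain $h_{n+1}$ from $h_n$ by applying Lemma \ref{lemcohen} over $M_n$, with $k=n$.
Thus $h_n$ is $j_n(\mathbb{P})$-generic over $M_n$.
Next fix the objects of Lemma \ref{lemtower}, let $\mathbb{C}_n=j_n(\mathbb{C})$ and $I_n=j_n(I)$, and define
$$
\mathbb{R}_n=\Col(\omega,\kappa)\times\prod_{m<n}\mathbb{C}_m,\qquad G_n=g\times\prod_{m<n}I_m,\qquad N_n=M_n[h_n][G_n].
$$
The filter $G_n$ is $\mathbb{R}_n$-generic over $M_n$, by induction on $n$.
Indeed, $I_n$ is generic over $M_{n+1}$, and $G_n$ is generic over $M_{n+1}[I_n]\subseteq M_n$, so the product lemma applies.
In $M_n$ the poset $\mathbb{R}_n$ has size $\kappa_n$, while $j_n(\mathbb{P})$ adds no subsets of $\kappa_n$.
Hence $G_n$ is generic over $M_n[h_n]$, the regular cardinals of $M_n$ above $\kappa_n$ stay regular in $N_n$, and
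\begin{equation}
\label{eqbounded}
\mathcal{P}(\kappa_n)\cap N_n\subseteq M_n[G_n].
\end{equation}

Let $\alpha<\Lambda$.
For almost all $m$ there is $\alpha_m$ with $j_{m,\omega}(\alpha_m)=\alpha$.
For these $m$, Lemma \ref{lemcohen} says that $h_{m+1}(n,\alpha_{m+1})$ equals $\alpha_m$ if $n=m$, and equals $h_m(n,\alpha_m)$ otherwise.
So we may define $t_\alpha\in{}^\omega\mu$ by
$$
t_\alpha(n)=\text{the eventual value of } h_m(n,\alpha_m)\text{ as } m\rightarrow\infty,
$$
and then $t_\alpha(n)=\alpha_n$ for almost all $n$.
In particular, the functions $t_\alpha$ are pairwise distinct.

The three objects
$$
g,\qquad \bar{I}=\langle I_n:n<\omega\rangle,\qquad \bar{t}=\langle t_\alpha:\alpha<\Lambda\rangle
$$
belong to every $N_m$.
Indeed, by $(\alpha)$ the tail $\langle I_n:n\geq m\rangle$ is in $M_m$ and the tail $\langle h_n:n\geq m\rangle$ is in $M_m[h_m]$.
The latter determines $\bar{t}$, and $G_m$ supplies $g$ and the rest of $\bar{I}$.
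Notice also that $\langle\kappa_n:n<\omega\rangle$ can be read from $g$ and $\bar{I}$.

\begin{definition}
\label{defmid} Intermediate models. \newline
An inner model $N$ of ZFC is intermediate iff:
\begin{enumerate}
\item [$(\aleph)$] $\mathcal{H}(\Lambda)^{M_\omega}\subseteq N$ and $g,\bar{I},\bar{t}\in N$.
\item [$(\beth)$] $N\subseteq N_n$ for every $n<\omega$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thmmid} Every intermediate model $N$ satisfies the following:
\begin{enumerate}
\item [$(\aleph)$] $\mu=\aleph_\omega$, and GCH holds below $\mu$.
\item [$(\beth)$] $\chi=\mu^+$ and $\Lambda=\mu^{++}\leq 2^\mu$.
\item [$(\gimel)$] $\mathfrak{u}_\mu=\mu^+$ and $\mathfrak{d}_\mu=2^\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(\aleph)$ The models $N$ and $M_n[G_n]$ have the same subsets of $\kappa_n$.
One inclusion follows from \eqref{eqbounded}.
The other holds since $N$ contains $G_n$ and, by $(\beta)$, all the relevant nice names.
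Now $M_n[G_n]$ is an extension of a model of GCH by finitely many successive L\'evy collapses.
It satisfies GCH, and its uncountable cardinals up to $\kappa_n$ are the first three $M_n$-successors of $\kappa_m$ together with $\kappa_{m+1}$, for $m<n$.
So in $N$ we have $\kappa_n=\aleph_{4n}$ for $n>0$, and GCH holds below $\mu$.

$(\beth)$ By $(\gamma)$, the cofinalities of $\chi$ and $\Lambda$ in $M_n$, and hence in $N_n$, are $j_n(\kappa^+)$ and $j_n(\lambda)$.
Their cofinalities in $N$ therefore exceed every $\kappa_n$, so they exceed the singular cardinal $\mu$.
These two cofinalities are different in $N$, because they are different in $N_0\supseteq N$.
Thus $N$ has two cardinals in the interval $(\mu,\Lambda]$.
The bijections in $\mathcal{H}(\Lambda)^{M_\omega}$ leave only $\chi$ and $\Lambda$ as candidates.
Finally, $\bar{t}$ shows that $\Lambda\leq 2^\mu$.

$(\gimel)$ By Claims \ref{clmu} and \ref{clmd} it suffices to find a deciding matrix in $N$.
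Let $\langle s^*_\xi:\xi<\chi\rangle=j_\omega(\langle s_\xi:\xi<\kappa^+\rangle)$, an element of $\mathcal{H}(\Lambda)^{M_\omega}$.
Define in $N$
$$
B^n_\xi=\{\alpha<\kappa_{n+1}:s^*_\xi(\kappa_n,\alpha)\in I_n\}.
$$
Write $s^n_\zeta$ and $X^n_\zeta$ for the $\zeta$th terms of the images of $\langle s_\xi\rangle$ and $\langle X_\xi\rangle$ under $j_n$.
By elementarity the sets $X^n_\zeta$ satisfy Lemma \ref{lemtower} with respect to $\kappa_{n+1}$ and $M_{n+1}[I_n]$, and
$$
X^n_\zeta=\{\alpha<\kappa_{n+1}:j_{n,n+1}(s^n_\zeta)(\kappa_n,\alpha)\in I_n\}.
$$
If $\xi=j_{n,\omega}(\zeta)$ then $s^*_\xi$ is the image of $j_{n,n+1}(s^n_\zeta)$ under $j_{n+1,\omega}$.
The critical point of this map is $\kappa_{n+1}$, so $s^*_\xi$ extends $j_{n,n+1}(s^n_\zeta)$.
Hence
\begin{equation}
\label{eqrows}
B^n_{j_{n,\omega}(\zeta)}=X^n_\zeta.
\end{equation}
Each $\xi<\chi$ is in the range of $j_{n,\omega}$ for almost all $n$, and $\kappa_{n+1}$ is regular in $N$.
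So Lemma \ref{lemtower}$(a)$ gives the first two requirements of Definition \ref{defmatrix}.

For the third, let $Y\subseteq\mu$ be in $N$, and fix $n$.
By \eqref{eqbounded} we have $Y\cap\kappa_{n+1}\in M_{n+1}[I_n][G_n]$.
Take an $\mathbb{R}_n$-name $\tau\in M_{n+1}[I_n]$ for this set.
Then
$$
Y\cap\kappa_{n+1}=\bigcup_{r\in G_n}Y_r,\qquad\text{where } Y_r=\{\alpha<\kappa_{n+1}:r\Vdash\alpha\in\tau\}.
$$
The family $\langle Y_r:r\in\mathbb{R}_n\rangle$ belongs to $M_{n+1}[I_n]\subseteq M_n$, and each $Y_r$ is decided by some $X^n_\zeta$.
In $M_n$ the family has size $\kappa_n$, whereas the sets $X^n_\zeta$ form a decreasing sequence whose length is the successor of $\kappa_n$.
So a single $X^n_{\zeta_n}$ decides every $Y_r$, and therefore it decides $Y$.
By $(\gamma)$ there is $\eta_n<\kappa^+$ with $\zeta_n\leq j_n(\eta_n)$.

Since $\kappa^+$ is regular in $V[h][g]$, the ordinal $\eta=\sup_n\eta_n$ is below $\kappa^+$.
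By \eqref{eqrows}, the set $B^n_{j_\omega(\eta)}=X^n_{j_n(\eta)}\subseteq X^n_{\zeta_n}$ decides $Y$ for every $n$.
\end{proof}

It remains to choose an intermediate model with the right arithmetic above $\mu$.

\begin{proof}[Proof of the equiconsistency in Theorem \ref{thmmain}]
Statement $(\gimel)$ implies $(\beth)$.
Since $\mathfrak{u}_\mu>\mu$ for every infinite $\mu$, by the argument in Claim \ref{clmu}, statement $(\beth)$ gives an inner model of $(\aleph)$ by Theorem \ref{thmgitik}.
By the same theorem, it is enough to produce a model of $(\gimel)$ from $(*)$.

Fix in $M_\omega$ a bijection between $\Lambda$ and $\mathcal{H}(\Lambda)^{M_\omega}$.
Use it to code the membership relation of $\mathcal{H}(\Lambda)^{M_\omega}$, together with $g,\bar{I}$ and $\bar{t}$, by one set $A\subseteq\Lambda$.
This set belongs to every $N_n$, so $L[A]$ is intermediate and Theorem \ref{thmmid} applies to it.

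Work in $L[A]$, and let $\theta\geq\mu^+$ be a cardinal.
Then $A\subseteq\theta^+$.
By condensation, every subset of $\theta$ lies in $L_\delta[A\cap\beta]$ for some $\beta,\delta<\theta^+$, so $2^\theta=\theta^+$.
In particular $2^\mu\leq 2^{\mu^+}=\mu^{++}$, and $(\gimel)$ holds in $L[A]$.
\end{proof}

The last sentence of Theorem \ref{thmmain} asks for a generic extension, whereas $L[A]$ is an inner model of one.
The following claim completes the proof by a general argument in the style of Vop\v{e}nka and Bukovsk\'y \cite{B73}.
It plays no role in the equiconsistency.

\begin{claim}
\label{clmforce} Under $(*)$, some set forcing forces statement $(\gimel)$ of Theorem \ref{thmmain}.
\end{claim}

\begin{proof}
By the elementarity of $j_\omega$, it suffices to find a generic extension of $M_\omega$ which satisfies the statement.

A \emph{stem} is a finite sequence $\sigma=\langle R_0,\ldots,R_k\rangle$ of posets whose elements lie in $V_\kappa$.
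There are $\kappa^+$ stems, and each $\mathbb{P}_\sigma=\mathbb{P}\times R_0\times\cdots\times R_k$ is $\lambda$-cc.
From a generic $h\times g_0\times\cdots\times g_k$ for $\mathbb{P}_\sigma$ form the sequence $\langle g_0,\ldots,g_k,I_0,I_1,\ldots\rangle$, and form $\bar{t}$ as before, but applying Lemma \ref{lemcohen} with $k+n$ at step $n$.
Regard this pair of sequences as a subset $A_\sigma$ of $j_\omega(T)$, where $T$ is the disjoint union of $\omega\times V_\kappa$ and $\lambda\times\omega\times\kappa$.
Since $\bar{t}$ depends only on a tail of the functions $h_n$, we have:
\begin{enumerate}
\item [$(\dagger)$] For each $n$, the same set $A_\sigma$ results from this definition over $M_n$, with the stem $\sigma^\frown\langle\mathbb{C}_0,\ldots,\mathbb{C}_{n-1}\rangle$ and the generic $h_n\times g_0\times\cdots\times g_k\times I_0\times\cdots\times I_{n-1}$.
\end{enumerate}
Here genericity over $M_n$ is checked exactly as for $h_n\times G_n$.

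Consider the propositional formulas built from the elements of $T$ by negations and by disjunctions of arbitrary sets of formulas.
View $A_\sigma$ as a truth assignment on $j_\omega(T)$.
Call $\varphi$ \emph{null} iff every $\mathbb{P}_\sigma$ forces that $j_\omega(\varphi)$ is false in $A_\sigma$.
A formula which is null in the sense of $M_\omega$ is the image under some $j_{n,\omega}$ of one which is null in the sense of $M_n$.
By $(\dagger)$ it is false in every $A_\sigma$.
It follows that a disjunction of null formulas is null, since its image under $j_\omega$ is a disjunction of formulas which are null in $M_\omega$.
So the formulas modulo the null ones form a Boolean algebra $\mathbb{B}$ in which disjunctions are suprema.

The algebra $\mathbb{B}$ is $\lambda$-cc.
Otherwise one stem $\sigma$ would witness that $\lambda$ pairwise incompatible formulas $\varphi$ are not null, and conditions forcing $j_\omega(\varphi)$ to be true in $A_\sigma$ would form an antichain of size $\lambda$ in $\mathbb{P}_\sigma$.
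By induction, every formula is therefore equivalent to one in $\mathcal{H}(\lambda)$.
So $\mathbb{B}$ is a complete Boolean algebra of size at most $\lambda$.

Now take $\sigma=\langle\Col(\omega,\kappa)\rangle$ and our original generic $h\times g$, so that $A_\sigma$ codes $g,\bar{I},\bar{t}$.
The formulas of $M_\omega$ which are true in $A_\sigma$ determine an ultrafilter $K$ on $j_\omega(\mathbb{B})$.
It is generic over $M_\omega$, because a true disjunction has a true term.
Each of $K$ and $A_\sigma$ is computed from the other with parameters from $M_\omega$, so $M_\omega[K]$ is intermediate.
Since $j_\omega(\mathbb{B})$ is complete and has size at most $\Lambda$ in $M_\omega$, counting names gives $2^\theta\leq\Lambda\cdot\theta^+$ in $M_\omega[K]$ for every cardinal $\theta\geq\mu$.
With Theorem \ref{thmmid}, this is what we need.
\end{proof}

\section{Open problems}

Our iteration has length $\omega$, and we used the fact that every element of the limit model comes from a finite stage.
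The result of \cite{BJ} at $\aleph_{\omega_1}$ starts from a sequence of strong cardinals.
We do not know whether a longer iteration can give the optimal assumption there.

\begin{question}
\label{qomega1} For a strong limit $\aleph_{\omega_1}$, are the statements $\mathfrak{u}_{\aleph_{\omega_1}}<2^{\aleph_{\omega_1}}$ and $\aleph_{\omega_1+1}<2^{\aleph_{\omega_1}}$ equiconsistent?
\end{question}

A deciding matrix yields a small base for every choice of the ultrafilter $\mathscr{D}$ over $\omega$.
On the face of it, this is more than one small base provides.

\begin{question}
\label{qmatrix} Suppose that $\aleph_\omega$ is a strong limit and $\mathfrak{u}_{\aleph_\omega}=\aleph_{\omega+1}<2^{\aleph_\omega}$. \newline
Must there be a deciding matrix for $\aleph_\omega$?
\end{question}

\end{document}
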